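\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Example}[Lemma]{Example}
\newtheorem{Remark}[Lemma]{Remark}
\renewcommand{\theenumi}{(\alph{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Dr}{Dr}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\Fj}{\mathfrak{j}}
\newcommand{\Fv}{\mathfrak{v}}
\newcommand{\z}{[\![z]\!]}

\begin{document}
\title{Local Shtukas and $z$-Divisible Groups without Strictness}
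\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hartl and Singh proved that effective local shtukas are anti-equivalent to $z$-divisible groups which are strict in the sense of Faltings, over rings in which the leg $\zeta$ is nilpotent. We remove both assumptions. For every $\Fq$-algebra $R$ and every $\zeta\in R$ we classify the $z$-divisible groups with leg $\zeta$, up to isomorphism, by triples $(M,F,V)$ over $R\z$ with $FV=0$ and $VF=0$. Strictness is the vanishing of $V$. It is automatic if and only if $z-\zeta$ is a non-zero-divisor, and then the classification is an anti-equivalence with effective local shtukas. Without prescribing a leg, we classify the $z$-divisible groups with finite-dimensional fibers over noetherian or reduced $\Fp$-algebras, and those of constant positive dimension over all rings. We also determine the largest class of $z$-divisible groups which can be described functorially by modules over $R\z$.
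\end{abstract}

\tableofcontents

\section{Introduction}

A $p$-divisible group in the sense of Tate \cite{Tate} is a $p$-power torsion sheaf on which multiplication by $p$ is an epimorphism with finite locally free kernel. Dieudonn\'e theory needs no further axioms. Over function fields the role of $\mathbb{Z}_p$ is taken by $\CO:=\Fq\z$, and Tate's axioms can be transcribed literally.

\medskip\noindent
{\bfseries Definition~\ref{DefZDiv}.}
A \emph{$z$-divisible group} over a ring $R$ is an fppf sheaf of $\CO$-modules $G$ such that $G=\varinjlim G[z^n]$, the map $z\colon G\to G$ is an epimorphism, and $G[z]$ is a finite locally free group scheme.

\medskip

The basic examples are the $z$-power torsion of Drinfeld modules and of Anderson's abelian $t$-modules \cite{Anderson}. They live over an $\Fq$-algebra $R$ with a distinguished element $\zeta$, and they \emph{have leg $\zeta$}. By this we mean that $\Fq$ acts on the co-Lie module $\omega_G$ through $\Fq\to R$ and that a power of $z-\zeta$ kills $\omega_G$. The counterpart of a Dieudonn\'e module is an \emph{effective local shtuka with leg $\zeta$}. This is a finite projective $R\z$-module $M$ with a map $F\colon\sigma_q^*M\to M$ which becomes bijective when $z-\zeta$ is inverted.

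Extending work of Anderson \cite{Anderson93} and Genestier \cite{Genestier} on formal modules, Hartl and Singh \cite[Theorem~8.3]{HS} showed that Drinfeld's functor $\Dr_q$ and a functor $M_q$ are mutually quasi-inverse anti-equivalences between these two kinds of objects. They make two further assumptions. The element $\zeta$ is nilpotent, and every $G[z^n]$ is a \emph{strict} $\Fq$-module scheme in the sense of Faltings \cite{Faltings}. Strictness asks for a lift of the $\Fq$-action to a certain thickening of $G[z^n]$, and it was added in \cite{HS} to repair earlier definitions. The theorem is recalled in this form in \cite[\S\,3]{HK} and applied in \cite[\S\,5]{CH}. We know of no earlier version without strictness. Our first result is the following.

\medskip\noindent
{\bfseries Theorem~\ref{ThmLeg}.}
{\itshape Let $R$ be an $\Fq$-algebra and let $\zeta\in R$ be such that $z-\zeta$ is a non-zero-divisor in $R\z$. Then $\Dr_q$ and $M_q$ are mutually quasi-inverse, $\CO$-linear, exact anti-equivalences between effective local shtukas with leg $\zeta$ and all $z$-divisible groups with leg $\zeta$. In particular, every such group is strict.}

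\medskip

The hypothesis holds if $\zeta$ is nilpotent, and it holds for every $\zeta$ if $R$ is noetherian or reduced. So in \cite[Definition~7.1]{HS} strictness can be deleted when $q=p$. For general $q$ it can be replaced by the condition that $\Fq$ acts on $\omega_G$ by scalars.

One would like to have no hypothesis on $(R,\zeta)$ at all. The statement then becomes false, and the next theorem describes its failure completely. A \emph{Dieudonn\'e triple with leg $\zeta$} is an effective local shtuka $(M,F)$ with leg $\zeta$ together with a map $V\colon M\to\sigma_q^*M$ such that $FV=0$ and $VF=0$.

\medskip\noindent
{\bfseries Theorem~\ref{ThmTriples}.}
{\itshape Let $R$ be any $\Fq$-algebra and let $\zeta\in R$ be any element.
\begin{enumerate}
\item Isomorphism classes of $z$-divisible groups with leg $\zeta$ correspond bijectively, and compatibly with base change, to isomorphism classes of Dieudonn\'e triples with leg $\zeta$.
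\item A group is strict if and only if $V=0$ in its triple.
\item All groups with leg $\zeta$ are strict if and only if $z-\zeta$ is a non-zero-divisor in $R\z$.
\end{enumerate}}

We can also drop the leg, together with the condition on the $\Fq$-action. Then $M$ becomes a module over $R\z\otimes_{\Fp}\Fq$, the $q$-Frobenius is replaced by the $p$-Frobenius, and $F$ is arbitrary. We call such pairs \emph{generalized local shtukas}.

\medskip\noindent
{\bfseries Theorem~\ref{ThmNoLeg}.}
{\itshape
\begin{enumerate}
\item Over a noetherian or reduced $\Fp$-algebra, all $z$-divisible groups with finite-dimensional fibers form a category anti-equivalent to the generalized local shtukas with finite-dimensional fibers.
\item Let $R$ be any ring and $1\le d<\infty$. A $z$-divisible group of constant dimension $d$ exists over $R$ only if $pR=0$. In that case these groups are anti-equivalent to the generalized local shtukas of constant dimension $d$.
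\end{enumerate}}

These results cannot be extended to an equivalence for all $z$-divisible groups. By Theorem~\ref{ThmEquiv}, generalized local shtukas classify exactly the groups with vanishing Verschiebung. By Theorem~\ref{ThmOptimal}, no larger class has a faithful additive functor to finite projective $R\z$-modules which commutes with base change. Thus the bijection of Theorem~\ref{ThmTriples} cannot in general come from such an equivalence. We do not classify the groups which have non-zero Verschiebung and no leg. When $p$ is nilpotent, their finite levels are covered by the theory of $F$-gauges of Madapusi and Mondal \cite{MM}, which we do not use.

In Section~\ref{SectSht} we recall the known classification at finite level, and in Section~\ref{SectZDiv} we introduce $z$-divisible groups. The limit argument in Section~\ref{SectEquiv} is routine and follows \cite[\S\,8]{HS}. The main work is in Sections~\ref{SectVersch} and~\ref{SectTriples}. It is classical that a formal Lie group killed by $p$ has Verschiebung zero, because its Frobenius is an epimorphism. In Section~\ref{SectVersch} we measure the failure of this surjectivity by a module which commutes with base change, and use it to bound the Verschiebung. In Section~\ref{SectTriples} we realize every remaining Verschiebung by twisting the group law with the Witt vector cocycle. For groups of order $p$ this kind of group law goes back to Tate and Oort \cite{TO}, and triples $(M,F,V)$ were used for finite groups killed by $p$ by de Jong \cite{deJong}. In Section~\ref{SectFormal} we show that for formal Lie groups the finiteness of $G[z]$ is automatic as well. This removes a hypothesis from \cite[Corollary~10.12]{HS}.

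\subsection*{Notation}

Let $q=p^e$. Rings and group schemes are commutative, and sheaves live on the big fppf site. For an $\Fp$-algebra $R$ we write $\sigma_{p^i}$ for the $p^i$-Frobenius. We extend it to $R\z$ by fixing $z$, and to $R_\CO:=R\z\otimes_{\Fp}\Fq$ by fixing the second factor. The base change of an $R\z$-module $M$ to an $R$-algebra $T$ is $M\otimes_{R\z}T\z$. The residue field of $s\in\Spec R$ is $\kappa(s)$.

For a flat group scheme $H$ over an $\Fp$-algebra, $F_H\colon H\to\sigma_p^*H$ and $V_H\colon\sigma_p^*H\to H$ are the $p$-Frobenius and the $p$-Verschiebung. They are functorial, commute with base change, and satisfy $V_HF_H=p$; see \cite[VII$_{\rm A}$, \S\,4]{SGA3}. We work over affine bases. The equivalences commute with base change and therefore glue over schemes. References to \cite{HS} use the numbering of its arXiv version.

\section{Local and finite shtukas}\label{SectSht}

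\begin{Definition}
A \emph{finite $\Fq$-shtuka} over an $\Fq$-algebra $R$ is a finite projective $R$-module $N$ with a linear map $F\colon\sigma_q^*N\to N$. Drinfeld \cite{Drinfeld} attaches to it the $\Fq$-module scheme
\[
\Dr_q(N)\colon\ T\longmapsto\{\,x\in\Hom_R(N,T)\colon x(F\sigma_q^*m)=x(m)^q\text{ for all }m\in N\,\}.
\]
For an $\Fq$-module scheme $H$, let $M_q(H)$ be the module of $\Fq$-linear homomorphisms $H\to\Ga$, with $F(\sigma_q^*m)=m^q$. Taking $q=p$ defines $\Dr_p$ and $M_p$ over every $\Fp$-algebra.
\end{Definition}

A finite locally free group scheme $H$ has a co-Lie complex $\ell_H$. It is perfect of amplitude $[-1,0]$, is functorial, commutes with base change, and has $H^0(\ell_H)=\omega_H$; see \cite[VII.3.1]{Illusie}. We use strictness only through part (b) of the following known theorem.

\begin{Theorem}[{see \cite[Theorems~5.1 and~5.2]{HS}}]\label{ThmFinite}
\begin{enumerate}
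\item Over an $\Fp$-algebra, $\Dr_p$ and $M_p$ are mutually quasi-inverse exact anti-equivalences between finite $\Fp$-shtukas and finite locally free group schemes with Verschiebung zero. They commute with base change. The group $H=\Dr_p(N)$ has order $p^{\rk N}$, the module $N$ is a direct summand of its coordinate ring, and $\ell_H$ is naturally the complex $F\colon\sigma_p^*N\to N$.
\item Over an $\Fq$-algebra, $\Dr_q$ and $M_q$ are mutually quasi-inverse anti-equivalences between finite $\Fq$-shtukas and finite locally free strict $\Fq$-module schemes.
\end{enumerate}
\end{Theorem}

Part (a) goes back to \cite[VII$_{\rm A}$, \S\,7]{SGA3}; see also \cite{deJong}. Part (b) is due to Abrashkin \cite{Abrashkin}. Other descriptions of the image of $\Dr_q$ are given in \cite{Taguchi,GL,Poguntke}. We need the one of Poguntke.

\begin{Remark}\label{RemBalanced}
Let $R$ be an $\Fq$-algebra and let $N$ be a finite $\Fp$-shtuka with an $\Fq$-action. Then $N=\bigoplus_{i\in\mathbb{Z}/e}N_i$, where $\alpha\in\Fq$ acts on $N_i$ as $\alpha^{p^i}$, and $F$ is the sum of maps $F_i\colon\sigma_p^*N_{i-1}\to N_i$. One calls $N$ \emph{balanced} if $F_i$ is bijective for all $i\ne0$. In this case $N_i=\sigma_{p^i}^*N_0$ for $0\le i<e$, the map $F_0$ makes $N_0$ a finite $\Fq$-shtuka, and restriction to $N_0$ identifies $\Dr_p(N)$ with $\Dr_q(N_0)$. Every finite $\Fq$-shtuka arises in this way. Hence a finite locally free $\Fq$-module scheme $H$ is strict if and only if $V_H=0$ and $M_p(H)$ is balanced.
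\end{Remark}

\begin{Definition}\label{DefSht}
\begin{enumerate}
\item A \emph{generalized local shtuka} over an $\Fp$-algebra $R$ is a finite projective $R_\CO$-module $M$ with a linear map $F\colon\sigma_p^*M\to M$. Its \emph{dimension} $d_M(s)\in\mathbb{N}_0\cup\{\infty\}$ at $s\in\Spec R$ is the $\kappa(s)$-dimension of the cokernel of the base change of $F$ to $\kappa(s)$. It equals the $z$-adic order of the determinant of $F$ over $\kappa(s)\z$.
\item Let $R$ be an $\Fq$-algebra and $\zeta\in R$. An \emph{effective local shtuka with leg $\zeta$} is a finite projective $R\z$-module $M$ with a linear map $F\colon\sigma_q^*M\to M$ which is bijective after inverting $z-\zeta$. Equivalently, there are $d\ge0$ and $W\colon M\to\sigma_q^*M$ with $FW=(z-\zeta)^d$ and $WF=(z-\zeta)^d$.
\item A \emph{Dieudonn\'e triple with leg $\zeta$} consists of $(M,F)$ as in (b) and a linear map $V\colon M\to\sigma_q^*M$ with $FV=0$ and $VF=0$.
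\end{enumerate}
\end{Definition}

For the rest of this section, $R$ is an $\Fq$-algebra and $\zeta\in R$. The cokernel of $F$ need not be $z$-adically separated, so the next lemma needs a proof. We adapt the known argument that $\bigcap_n(z^n)$ has square zero in a derived $z$-complete ring.

\begin{Lemma}\label{LemLeg}
Let $M$ be a finite projective $R\z$-module and let $F\colon\sigma_q^*M\to M$ be linear. Then $(M,F)$ is an effective local shtuka with leg $\zeta$ if and only if some power $(z-\zeta)^d$ kills $\coker(F\bmod z^n)$ for all $n$.
\end{Lemma}

\begin{proof}
Necessity is clear. For the converse we may assume that $M$, and hence $\sigma_q^*M$, has constant rank $h$. Choose $W_n\colon M\to\sigma_q^*M$ with $FW_n\equiv(z-\zeta)^d\bmod z^n$. Put $\delta=\wedge^hF$, $g_n=\wedge^hW_n$ and $f=(z-\zeta)^{dh}$. As these are maps between invertible modules, both $\delta g_n$ and $g_n\delta$ are congruent to $f$ modulo $z^n$. Therefore $fg_{n+1}\equiv g_n\delta g_{n+1}\equiv fg_n\bmod z^n$. The limit $g$ of the $fg_n$ satisfies $\delta g=f^2$. So $\delta$ and $F$ are bijective after inverting $z-\zeta$.
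\end{proof}

Let $\Fj\subset R$ be the sum of all ideals $I$ with $\zeta I=I$ and $I[1/\zeta]=0$. It has these two properties itself.

\begin{Lemma}\label{LemIdeal}
\begin{enumerate}
\item $\Fj^2=0$.
\item Multiplication by $z-\zeta$ is surjective on $\Fj\z$.
\item Every element of $R\z$ killed by a power of $z-\zeta$ lies in $\Fj\z$.
\item $\Fj=0$ if and only if $z-\zeta$ is a non-zero-divisor in $R\z$. This holds if $\zeta$ is nilpotent, or if $R$ is noetherian, reduced or $\zeta$-adically separated.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) For $x,y\in\Fj$ choose $n$ with $\zeta^nx=0$, and note that $y\in\zeta^nR$.

(b) Given $\sum u_jz^j\in\Fj\z$, put $w_{-1}=0$ and choose successively $w_j\in\Fj$ with $\zeta w_j=w_{j-1}-u_j$. Then $(z-\zeta)\sum w_jz^j=\sum u_jz^j$.

(c) Such an element $\sum v_jz^j$ is killed by $z^r-\zeta^r$ for some power $r$ of $p$. So $\zeta^rv_j=v_{j-r}$, where $v_j=0$ for $j<0$. The ideal $I$ generated by the $v_j$ thus satisfies $\zeta I=I$ and $I[1/\zeta]=0$.

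(d) One implication is (c). If $\Fj\ne0$, choose $0\ne v_0\in\Fj$ with $\zeta v_0=0$, and then $v_j\in\Fj$ with $\zeta v_j=v_{j-1}$. Then $z-\zeta$ kills $\sum v_jz^j$. In the listed cases either one power of $\zeta$ kills all $\zeta$-power torsion, or $\bigcap_n\zeta^nR=0$. Each of these forces $\Fj=0$.
\end{proof}

\begin{Lemma}\label{LemLift}
Every effective local shtuka with leg $\zeta$ over $R/\Fj$ lifts to one over $R$. Any two lifts are related by an isomorphism which reduces to the identity.
\end{Lemma}

\begin{proof}
The ideal $\Fj\z$ has square zero. So the projective module and the map $F$ lift, and every lift of $F$ is bijective after inverting $z-\zeta$. Given two lifts, we may assume that they are $(M,F)$ and $(M,F')$ with the same $M$. Take $W$ with $WF=(z-\zeta)^d$. By Lemma~\ref{LemIdeal}(b) we have $F'-F=(z-\zeta)^dU$ for some $U\in\Fj\z\cdot\Hom(\sigma_q^*M,M)$. Put $X=UW$. Since $\sigma_q$ kills $\Fj\z$, we have $\sigma_q^*X=0$. Hence $(1+X)F=F'=F'\,\sigma_q^*(1+X)$, and $1+X$ is the required isomorphism.
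\end{proof}

\section{$z$-divisible groups}\label{SectZDiv}

\begin{Definition}\label{DefZDiv}
A \emph{$z$-divisible group} over a ring $R$ is a sheaf of $\CO$-modules $G$ such that
\begin{enumerate}
\item $G=\varinjlim G_n$, where $G_n:=G[z^n]$ is the kernel of $z^n$,
\item $z\colon G\to G$ is an epimorphism, and
\item $G_1$ is a finite locally free group scheme.
\end{enumerate}
\end{Definition}

For all $m,n$ there is an exact sequence
\begin{equation}\label{EqTate}
0\longrightarrow G_n\longrightarrow G_{n+m}\xrightarrow{\ z^n\ }G_m\longrightarrow0 .
\end{equation}
In particular $G_{m+1}$ is a $G_1$-torsor over $G_m$, so all $G_m$ are finite locally free. For $m\ge n$ we have $\omega_{G_n}=\omega_{G_m}/z^n\omega_{G_m}$, since $G_n$ is the kernel of $z^n$ on $G_m$. Hence $\omega_G:=\varprojlim\omega_{G_n}$ surjects onto each $\omega_{G_n}$. Over a field $k$ it is a finitely generated $k\z$-module. The \emph{dimension} of $G$ at $s\in\Spec R$ is
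\[
d_G(s):=\dim_{\kappa(s)}\omega_{G_{\kappa(s)}}\in\mathbb{N}_0\cup\{\infty\}.
\]
If $R$ is an $\Fp$-algebra, the Frobenius and Verschiebung of the $G_n$ define $\CO$-linear maps $F_G$ and $V_G$. They satisfy $V_GF_G=p=0$.

\begin{Definition}
Let $R$ be an $\Fq$-algebra and $\zeta\in R$. We call $G$ \emph{strict} if all $G_n$ are strict $\Fq$-module schemes. We say that $G$ \emph{has leg $\zeta$} if $\Fq$ acts on $\omega_G$ through $\Fq\to R$ and $(z-\zeta)^d\omega_G=0$ for some $d$.
\end{Definition}

A group with leg $\zeta$ has finite dimension at every point. The condition on $\Fq$ is empty for $q=p$, and it follows from strictness by Remark~\ref{RemBalanced}. So for nilpotent $\zeta$ the strict groups with leg $\zeta$ are the $z$-divisible local Anderson modules of \cite[Definition~7.1]{HS}.

\begin{Example}
The constant sheaf $E:=\Fq(\!(z)\!)/\CO$ is a $z$-divisible group with $\omega_E=0$. For every finite locally free group scheme $H$ killed by $p$, the sheaf $H\otimes_{\Fp}E$ is a $z$-divisible group. Over an $\Fp$-algebra it has infinite dimension for $H=\alpha_p$ and for $H=\mu_p$. Its Verschiebung is zero in the first case and bijective in the second.
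\end{Example}

\section{The local equivalence}\label{SectEquiv}

For $r\in\{p,q\}$ we set $\Dr_r(M):=\varinjlim\Dr_r(M/z^nM)$ and $M_r(G):=\varprojlim M_r(G_n)$.

\begin{Theorem}\label{ThmEquiv}
\begin{enumerate}
\item Over an $\Fp$-algebra $R$, the functors $\Dr_p$ and $M_p$ are mutually quasi-inverse, $\CO$-linear, exact anti-equivalences between generalized local shtukas and $z$-divisible groups with $V_G=0$. They commute with base change. For $G=\Dr_p(M)$ we have $\omega_{G_n}=\coker(F\bmod z^n)$ and $d_G=d_M$, and $G_1$ has order $p^{\rk_R(M/zM)}$.
\item Over an $\Fq$-algebra $R$ with any $\zeta\in R$, the functors $\Dr_q$ and $M_q$ are mutually quasi-inverse, $\CO$-linear, exact anti-equivalences between effective local shtukas with leg $\zeta$ and strict $z$-divisible groups with leg $\zeta$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Let $V_G=0$, and put $P_n=M_p(G_n)$ and $M=\varprojlim P_n$. By Theorem~\ref{ThmFinite}(a), the sequences \eqref{EqTate} give exact sequences
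\[
0\longrightarrow P_m\xrightarrow{\ z^n\ }P_{n+m}\longrightarrow P_n\longrightarrow0 .
\]
The module $P_1$ is finite projective over $R$, and hence over the finite \'etale $R$-algebra $R'=R\otimes_{\Fp}\Fq$. Choose an $R'$-linear section of $M\to P_1$. By induction with the above sequences for $m=1$, the resulting maps $(R'[z]/z^n)\otimes_{R'}P_1\to P_n$ are bijective. So $M\cong R_\CO\otimes_{R'}P_1$ is finite projective and $M/z^nM=P_n$. The Frobenius maps of the $P_n$ make $M$ a generalized local shtuka.

Conversely, for a generalized local shtuka $M$ the modules $M/z^nM$ fit into the above sequences. Applying $\Dr_p$ shows that $G=\Dr_p(M)$ is a $z$-divisible group with $G_n=\Dr_p(M/z^nM)$. By Theorem~\ref{ThmFinite}(a) the two constructions are quasi-inverse and have the stated invariants. A sequence of $z$-divisible groups is short exact if and only if all its $z^n$-torsion sequences are. A sequence of finite projective $R_\CO$-modules is short exact if and only if it is so modulo all $z^n$. This proves exactness.

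(b) Decompose $M=\bigoplus_iM_i$ and $F=\bigoplus_iF_i$ as in Remark~\ref{RemBalanced}. By that remark, a group $G$ is strict if and only if $G=\Dr_p(M)$ with $F_i$ bijective for $i\ne0$. In that case $M$ is determined by $M_0$ and $F_0\colon\sigma_q^*M_0\to M_0$. Moreover $G=\Dr_q(M_0)$ and $\omega_{G_n}=\coker(F_0\bmod z^n)$. Now apply Lemma~\ref{LemLeg}.
\end{proof}

\begin{Lemma}\label{LemStrict}
Let $G$ be a $z$-divisible group over an $\Fq$-algebra $R$. Assume that $V_G=0$ and that $d_G$ is finite on a dense subset of $\Spec R$. Then $G$ is strict if and only if $\Fq$ acts on $\omega_G$ through $\Fq\to R$.
\end{Lemma}

\begin{proof}
Write $M_p(G)=\bigoplus_iM_i$. We have $\omega_{G_n}=\bigoplus_i\coker(F_i\bmod z^n)$. By Nakayama's lemma, the condition on $\omega_G$ says that $F_i$ is surjective for all $i\ne0$. This holds if $G$ is strict. Conversely, it gives $\rk M_0\ge\rk M_1\ge\dots\ge\rk M_{e-1}$. At a point where $d_G$ is finite, the cokernel of $F_0$ has finite length, so $\rk M_{e-1}\ge\rk M_0$. The ranks are locally constant, hence they all agree everywhere. Thus $F_i$ is bijective for $i\ne0$.
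\end{proof}

The condition on $\Fq$ cannot be omitted. For $q=p^2$, take $M_0=M_1=R\z$ with $F_0=1$ and $F_1=z-\zeta$. The resulting group satisfies $(z-\zeta)\omega_G=0$ and is not strict.

The next theorem shows that the class of groups in Theorem~\ref{ThmEquiv}(a) is the largest possible.

\begin{Theorem}\label{ThmOptimal}
Let $G$ be a $z$-divisible group over an $\Fp$-algebra $R$. For each $R$-algebra $T$ consider the full subcategory of $z$-divisible groups over $T$ with objects $E_T$ and $G_T$. Assume that there are faithful additive functors $\Phi_T$, of either variance, from these categories to finite projective $T\z$-modules, compatible with base change. Then $V_G=0$.
\end{Theorem}

\begin{proof}
The group functor $X\colon T\mapsto\Hom_\CO(E_T,G_T)$ is the limit of the $G_n=\Spec A_n$ along the faithfully flat maps $z\colon G_{n+1}\to G_n$. So $X=\Spec\bigcup_nA_n$. The functors $\Phi_T$ give an injective homomorphism $X(T)\to P\otimes_{R\z}T\z$, natural in $T$, where $P$ is the module of homomorphisms between $\Phi_R(E)$ and $\Phi_R(G)$. Embed $P$ as a direct summand of a free module and take coefficients of the powers of $z$. This yields homomorphisms $f_i\colon X\to\Ga$ whose common kernel is zero. Each $f_i$ comes from a homomorphism $G_n\to\Ga$ for some $n$. Since $V_{\Ga}=0$, the map $V_X:=\varprojlim V_{G_n}$ satisfies $f_iV_X=0$ for all $i$. So $V_X=0$. As $\sigma_p^*X\to\sigma_p^*G_n$ is faithfully flat, $V_{G_n}=0$ for all $n$.
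\end{proof}

\section{Frobenius and Verschiebung}\label{SectVersch}

Let $G$ be a sheaf of groups which is an increasing union of finite locally free group schemes $\Spec A_n$. We put $D(G):=\varinjlim A_n^\vee$. The transition maps are split injections of finite projective modules. So $D(G)$ is a projective $R$-module, and it commutes with base change. A homomorphism $f$ induces a linear map $f_*$ on these modules.

\begin{Lemma}\label{LemEpi}
If $f\colon G\to G'$ is an epimorphism between such sheaves, then $f_*\colon D(G)\to D(G')$ is surjective.
\end{Lemma}

\begin{proof}
Write $G'=\bigcup\Spec A'_n$ and fix $n$. The tautological point of $\Spec A'_n$ lifts to $G(B)$ for some faithfully flat $A'_n$-algebra $B$. The lift lies in some $\Spec A_l$, which $f$ maps into $\Spec A'_m$ for some $m\ge n$. So the composites $A'_m\to A_l\to B$ and $A'_m\to A'_n\to B$ agree. Let $Q=\coker(A_l^\vee\to A_m'^\vee)$, and view the projection $A_m'^\vee\to Q$ as an element $\pi\in A'_m\otimes_RQ$. It maps to zero in $A_l\otimes_RQ$, and hence in $B\otimes_RQ$. By faithful flatness $A'_n\otimes_RQ\to B\otimes_RQ$ is injective. So $\pi$ maps to zero in $A'_n\otimes_RQ$. This says that $A_n'^\vee\subset f_*(A_l^\vee)$.
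\end{proof}

Now let $G$ be a $z$-divisible group over an $\Fp$-algebra $R$. Put
\[
C(G):=\coker\bigl(F_{G*}\colon D(G)\to D(\sigma_p^*G)\bigr).
\]
This module commutes with base change. Let $0\colon\sigma_p^*G\to G$ be the zero homomorphism. Let $\Fv_G\subset R$ be the sum of the images of the maps $\lambda\circ(V_{G*}-0_*)$, where $\lambda$ runs through the linear forms on $D(G)$.

\begin{Lemma}\label{LemV}
Let $T$ be an $R$-algebra.
\begin{enumerate}
\item The Verschiebung of $G_T$ is zero if and only if $\Fv_GT=0$.
\item If $C(G_T)=0$, then $\Fv_G\otimes_RT=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) holds because $D(G)$ is projective. Since $V_GF_G=0$, the map $V_{G*}-0_*$ factors through $C(G)$. So $\Fv_G$ is a quotient of a direct sum of copies of $C(G)$, which gives (b).
\end{proof}

\begin{Proposition}\label{PropConstant}
If $d_G$ is finite and locally constant, then $C(G)=0$.
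\end{Proposition}

\begin{proof}
We may assume that $d_G=d$ is constant. We may also divide $R$ by a finitely generated nil ideal $I$. Indeed such an ideal is nilpotent, so $C(G)=IC(G)$ implies $C(G)=0$.

Put $H=G_{d+1}$ and $K=\ker F_H$. In each fiber $\omega_G$ has length $d$, so it is killed by $z^d$ and equals $\omega_H$. Hence all fibers of $K$ have order $p^d$. The coordinate ring of $K$ is a finitely presented $R$-module. Its $(p^d-1)$-st Fitting ideal is therefore finitely generated and nil. After dividing by this ideal, $K$ is finite locally free. Then $F_H(H)=H/K$ is a finite locally free subgroup scheme of $\sigma_p^*H$. The quotient $Q=\sigma_p^*H/F_H(H)$ is finite locally free of order $p^d$.

The endomorphism $z$ of $Q$ is nilpotent. In each fiber the subgroups $z^iQ$ decrease strictly until they reach zero, so $z^d$ is zero on all fibers of $Q$. The locus where $z^d$ is zero on $Q$ is thus defined by a finitely generated nil ideal. After dividing by it we obtain
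\[
\sigma_p^*G_1=z^d(\sigma_p^*H)\subset F_G(G).
\]
The sheaf $F_G(G)$ is $z$-divisible. Suppose that it contains $\sigma_p^*G_n$, and let $x$ be a section of $\sigma_p^*G_{n+1}$. Then locally $zx=zy$ with $y\in F_G(G)$, and $x-y\in\sigma_p^*G_1\subset F_G(G)$. By induction $F_G$ is an epimorphism, and Lemma~\ref{LemEpi} gives $C(G)=0$.
\end{proof}

\begin{Proposition}\label{PropVanish}
We have $V_G=0$ in each of the following cases.
\begin{enumerate}
\item $d_G$ is finite and locally constant.
\item $R$ is noetherian and $d_G$ is finite at its associated primes.
\item $R$ is reduced and $d_G$ is finite on a dense subset of $\Spec R$.
\end{enumerate}
If $R$ is an $\Fq$-algebra and $G$ has leg $\zeta$, then $\Fv_G\subset\Fj$.
\end{Proposition}

\begin{proof}
Case (a) follows from Proposition~\ref{PropConstant} and Lemma~\ref{LemV}. By the same results, $\Fv_G\otimes_R\kappa(s)=0$ whenever $d_G(s)$ is finite. In case (b), Nakayama's lemma shows that $\Fv_G$ vanishes after localization at each associated prime, so it is zero. In case (c), the ideal $\Fv_G$ lies in a dense set of primes, so it is zero.

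Now let $G$ have leg $\zeta$, with $(z-\zeta)^d\omega_G=0$. Both $z$ and $z-\zeta$ are nilpotent on $\omega_{G_n}$, so $\omega_{G_n}[1/\zeta]=0$. Thus $G$ has dimension zero over $R[1/\zeta]$, and $\Fv_G[1/\zeta]=0$. It remains to show that $d_G$ is locally constant on $\Spec R/\zeta$. For then $\Fv_G=\zeta\Fv_G$ by Proposition~\ref{PropConstant} and Lemma~\ref{LemV}(b).

To show this we may assume that $\zeta=0$ and that $R$ is reduced. By (c) and Theorem~\ref{ThmEquiv} we have $G=\Dr_p(M)$. Since $z^d$ kills $\coker(F\bmod z^{d+1})$, it kills $\coker F$ by Nakayama's lemma. So $FW=z^d$ for some $W$. Locally $M$ is free of some rank $h$ over $R\z$. The $z$-adic orders of $\det F$ and $\det W$ in the fibers are upper semicontinuous, and their sum is $dh$. Hence both are locally constant.
\end{proof}

\begin{Theorem}\label{ThmLeg}
Let $R$ be an $\Fq$-algebra and let $\zeta\in R$ be such that $z-\zeta$ is a non-zero-divisor in $R\z$. Then every $z$-divisible group with leg $\zeta$ is strict. The functors $\Dr_q$ and $M_q$ are mutually quasi-inverse, $\CO$-linear, exact anti-equivalences between effective local shtukas with leg $\zeta$ and $z$-divisible groups with leg $\zeta$.
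\end{Theorem}

\begin{proof}
Here $\Fj=0$ by Lemma~\ref{LemIdeal}(d). So a group $G$ with leg $\zeta$ has $V_G=0$ by Proposition~\ref{PropVanish}, and it is strict by Lemma~\ref{LemStrict}. Apply Theorem~\ref{ThmEquiv}(b).
\end{proof}

\begin{Theorem}\label{ThmNoLeg}
\begin{enumerate}
\item Let $R$ be a noetherian or reduced $\Fp$-algebra. Then $\Dr_p$ and $M_p$ are anti-equivalences between the generalized local shtukas and the $z$-divisible groups whose dimension is finite at every point.
\item Let $R$ be any ring and $1\le d<\infty$. If there is a $z$-divisible group $G$ of constant dimension $d$ over $R$, then $pR=0$. If $pR=0$, then $\Dr_p$ and $M_p$ are anti-equivalences between the generalized local shtukas and the $z$-divisible groups of constant dimension $d$. For these, $F$ is injective and $\omega_G=\coker F$ is locally free of rank $d$ and killed by a power of $z$.
\end{enumerate}
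\end{Theorem}

\begin{proof}
The anti-equivalences follow from Proposition~\ref{PropVanish} and Theorem~\ref{ThmEquiv}(a). The other assertions of (b) are local on $\Spec R$.

Let $G$ have constant dimension $d$, and let $(M,F)$ be the generalized local shtuka of $G_{R/p}$. We may assume that $M$ is free over $(R/p)\z$. The coefficients of $1,z,\dots,z^{d-1}$ in $\det F$ are nilpotent, and the coefficient of $z^d$ is a unit. So a large $p$-power of $\det F$ is a unit times some $z^N$. Hence there is a map $W$ with $FW=z^N$ and $WF=z^N$, and $F$ is injective. Since $p$ kills $G$, it kills $\omega_{G_n}$. Therefore $\omega_{G_n}=\coker F=:\omega$ for all $n\ge N$.

Let $T$ be an $R/p$-algebra. Over $T$, the relation $Fx\equiv0\bmod z^{2N}$ implies $z^Nx=WFx\equiv0\bmod z^{2N}$, so $x\equiv0\bmod z^N$. By Theorem~\ref{ThmFinite}(a), the map
\[
H^{-1}(\ell_{G_{2N}}\otimes^L_RT)\longrightarrow H^{-1}(\ell_{G_N}\otimes^L_RT)
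\]
is therefore zero. Both modules surject naturally onto $\Tor_1^R(\omega,T)$, on which the induced map is the identity. So $\Tor_1^R(\omega,T)=0$.

Take $T=R/p$. As $p\omega=0$, we get $pR\otimes_R\omega=\Tor_1^R(\omega,R/p)=0$. All fibers of $\omega$ are non-zero, so all fibers of the finitely generated module $pR$ vanish. Thus $pR=0$. Now $T=R/I$ is allowed for every ideal $I$, so $\omega$ is flat. Being finitely presented, it is locally free, and its rank is $d$.
\end{proof}

\section{Deformations and Dieudonn\'e triples}\label{SectTriples}

Let $R$ be an $\Fq$-algebra, let $\zeta\in R$ be arbitrary, and put $\bar R=R/\Fj$. Fix an effective local shtuka $(\bar M,\bar F)$ with leg $\zeta$ over $\bar R$, and put $\bar G=\Dr_q(\bar M)$. A \emph{deformation} of $\bar G$ is a $z$-divisible group $G$ over $R$ with an identification $G_{\bar R}=\bar G$. Isomorphisms of deformations are required to reduce to the identity. Since $\Fj^2=0$, every deformation has leg $\zeta$. We write $G_n=\Spec A_n$ and $\bar G_n=\Spec\bar A_n$, so that $\bar M/z^n\bar M\subset\bar A_n$.

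Let $\CV$ be the group of $\bar R\z$-linear maps
\[
V\colon\bar M\longrightarrow\Fj\z\otimes_{\bar R\z}\sigma_q^*\bar M\qquad\text{with}\qquad V\bar F=0\quad\text{and}\quad(1\otimes\bar F)V=0 .
\]

\begin{Lemma}\label{LemInvariant}
The Verschiebung of a deformation $G$ defines an element $V(G)\in\CV$. It is natural under isomorphisms of $z$-divisible groups, and it vanishes if and only if $V_G=0$.
\end{Lemma}

\begin{proof}
As $V_{\bar G}=0$, the map $u=V_G^*-0^*\colon A_n\to\sigma_p^*A_n$ takes values in $\Fj\cdot\sigma_p^*A_n=\Fj\otimes_{\bar R}\sigma_p^*\bar A_n$. Since $V_G^*$ is a ring homomorphism and $\Fj^2=0$, the map $u$ is a derivation at the zero section. So it is given by a linear map on $\omega_{\bar G_n}=\coker(\bar F\bmod z^n)$. Since $V_G$ is a group homomorphism and $\Fj^2=0$, the values of $u$ are primitive for the comultiplication.

The functor $M_p$ commutes with the base change $\bar R\to\bar R\oplus\Fj$. Hence the primitive elements of $\Fj\otimes_{\bar R}\sigma_p^*\bar A_n$ form the module
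\[
\Fj\otimes_{\bar R}M_p(\sigma_p^*\bar G_n)=\bigoplus_{i=1}^e\Fj\otimes_{\bar R}\sigma_{p^i}^*(\bar M/z^n\bar M);
\]
see Remark~\ref{RemBalanced}. An element $\alpha\in\Fq$ acts on the $i$-th summand as $\alpha^{p^i}$ and on $\omega_{\bar G_n}$ as $\alpha$. As $u$ is $\CO$-linear, it lands in the summand with $i=e$. In that summand $\sigma_q^*m$ stands for the function $\sigma_p^*(m^{q/p})$.

Passing to the limit over $n$ gives a linear map $V(G)$ with $V(G)\bar F=0$. The map $F_{\bar G}^*$ sends $\sigma_p^*(m^{q/p})$ to $m^q=\bar F(\sigma_q^*m)$. So $V_GF_G=0$ gives $(1\otimes\bar F)V(G)=0$. The last two assertions hold by construction.
\end{proof}

\begin{Lemma}\label{LemTwist}
For every $V\in\CV$ there is a functor $G\mapsto G^V$ from the groupoid of deformations of $\bar G$ to itself, such that $(G^V)^{-V}=G$ and $V(G^V)=V(G)+V$.
\end{Lemma}

\begin{proof}
\emph{The cocycle.} Choose, once and for all, finitely many $m_k\in\bar M$ and $\lambda_k\in\bar M^\vee$ with $\sum_k\lambda_k(m)m_k=m$ for all $m$. Define $R$-linear maps $v_{kj}\colon\bar M\to\Fj$ by $(1\otimes\sigma_q^*\lambda_k)(Vm)=\sum_{j\ge0}v_{kj}(m)z^j$, and put $v_{k,-1}=0$. Then
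\begin{equation}\label{EqV}
Vm=\sum_{k,j}v_{kj}(m)\otimes\sigma_q^*(z^jm_k),\qquad v_{kj}\circ\bar F=0,\qquad v_{kj}\circ z=v_{k,j-1}.
\end{equation}
In particular $v_{kj}\in\Hom_R(\omega_{\bar G_n},\Fj)$ for $j<n$.

Let $T$ be an $R$-algebra and $\bar T=T/\Fj T$. The kernel of $G_n(T)\to G_n(\bar T)$ is the $\bar T$-module $L_n(T)=\Hom_R(\omega_{\bar G_n},\Fj T)$, on which $\CO$ acts through $\omega_{\bar G_n}$. The reduction of $x\in G_n(T)$ is a linear map $\bar x\colon\bar M/z^n\bar M\to\bar T$. Put $x_{kj}=\bar x(z^jm_k)$, which is zero for $j\ge n$. Consider the polynomials
\[
\Gamma(X_1,\dots,X_r)=\tfrac1p\bigl(X_1^q+\dots+X_r^q-(X_1+\dots+X_r)^q\bigr)\in\mathbb{Z}[X_1,\dots,X_r].
\]
For $x,y\in G_n(T)$ define
\[
c(x,y)=\sum_{k}\sum_{j<n}\Gamma(x_{kj},y_{kj})\,v_{kj}\in L_n(T),\qquad x\oplus y=x+y+c(x,y).
\]
These formulas are natural in $T$ and compatible with increasing $n$.

\smallskip\noindent
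\emph{The module structure.} The maps $x\mapsto x_{kj}$ are additive and vanish on $L_n(T)$. The polynomial $\Gamma(X,Y)$ is a symmetric $2$-cocycle with $\Gamma(X,0)=0$. So $\oplus$ is commutative and associative, with neutral element $0$.

We have $(zx)_{kj}=x_{k,j+1}$, so \eqref{EqV} gives $c(zx,zy)=z\,c(x,y)$. Since $\Gamma$ is homogeneous of degree $q$, we also have $c(\alpha x,\alpha y)=\alpha\,c(x,y)$ for $\alpha\in\Fq$. Thus $z$ and $\alpha$ are endomorphisms for $\oplus$. Next, $x_{kj}^q=\bar x(\bar F\sigma_q^*(z^jm_k))$. For $\alpha,\beta\in\Fq$ and $m\in\bar M$ we therefore get
\[
c(\alpha x,\beta x)(m)=\Gamma(\alpha,\beta)\sum_{k,j}v_{kj}(m)\,x_{kj}^q=\Gamma(\alpha,\beta)\cdot(1\otimes\bar x)\bigl((1\otimes\bar F)Vm\bigr)=0 .
\]
Hence $\alpha x\oplus\beta x=(\alpha+\beta)x$. In particular $(-1)x$ is inverse to $x$ for $\oplus$.

So the sheaf $G$ with the addition $\oplus$ and the old maps $z$ and $\alpha$ is a $z$-power torsion $\Fq[z]$-module. We call it $G^V$. The schemes $G_n$ and the map $z$ are unchanged, so $G^V$ is a $z$-divisible group, and it is a deformation of $\bar G$. The construction is functorial for isomorphisms of deformations. As $x\oplus l=x+l$ for $l\in L_n(T)$, we have $(G^V)^{-V}=G$.

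\smallskip\noindent
\emph{The Verschiebung.} Put $A=A_n$. By \cite[VII$_{\rm A}$, 4.2 and 4.3]{SGA3} we have $V_G^*=\theta\circ\Delta_p$. Here $\Delta_p\colon A\to(A^{\otimes p})^{S_p}$ is the $p$-fold comultiplication. The map $\theta\colon(A^{\otimes p})^{S_p}\to\sigma_p^*A$ is an $R$-algebra homomorphism which is functorial in the flat $R$-algebra $A$. If $A$ has a basis $(b_i)$, then $\theta$ sends a symmetric tensor to $\sum_it_i\,\sigma_p^*b_i$, where $t_i$ is its coefficient of $b_i^{\otimes p}$.

For $f\in A$ and $v\in L_n(R)$ there is an element $\partial_vf\in\Fj A$ such that $f(x+tv)=f(x)+t\,(\partial_vf)(x)$ for all $x\in G_n(T)$ and $t\in T$. It is obtained by applying $v$ to one factor of the comultiplication of $f$, and $(\partial_vf)(0)=v(df)$. By induction on the number of summands,
\[
x^{(1)}\oplus\dots\oplus x^{(p)}=x^{(1)}+\dots+x^{(p)}+\sum_{k,j}\Gamma\bigl(x^{(1)}_{kj},\dots,x^{(p)}_{kj}\bigr)\,v_{kj}.
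\]
Lift the function $z^jm_k\in\bar A_n$ to $\mu_{kj}\in A$, and let $\mu_{kj}^{(i)}\in A^{\otimes p}$ be this element placed in the $i$-th factor. Then the $p$-fold comultiplication of $G^V$ sends $f$ to
\[
\Delta_pf+\sum_{k,j}\Gamma\bigl(\mu_{kj}^{(1)},\dots,\mu_{kj}^{(p)}\bigr)\cdot\Delta_p(\partial_{v_{kj}}f).
\]
We apply $\theta$ to the two factors of each summand. Since $(\sum X_i)^q\equiv(\sum X_i^{q/p})^p\bmod p^2$, the coefficient of $(X_1\cdots X_p)^{q/p}$ in $\Gamma(X_1,\dots,X_p)$ is congruent to $-(p-1)!\equiv1\bmod p$. By functoriality for the map $R[X]\to A$, $X\mapsto\mu_{kj}$, the first factor goes to $\sigma_p^*(\mu_{kj}^{q/p})$. The second goes to $V_G^*(\partial_{v_{kj}}f)$. This equals $v_{kj}(df)$, because $\partial_{v_{kj}}f\in\Fj A$ and $V_G^*\equiv0^*\bmod\Fj$. Hence
\[
V_{G^V}^*f-V_G^*f=\sum_{k,j}v_{kj}(df)\,\sigma_p^*\bigl(\mu_{kj}^{q/p}\bigr).
\]
By \eqref{EqV} and the construction in Lemma~\ref{LemInvariant}, this says that $V(G^V)-V(G)=V$.
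\end{proof}

\begin{Theorem}\label{ThmTriples}
Let $R$ be any $\Fq$-algebra and let $\zeta\in R$ be any element.
\begin{enumerate}
\item The assignment $(M,F,V)\mapsto\Dr_q(M,F)^V$ is a bijection from isomorphism classes of Dieudonn\'e triples with leg $\zeta$ to isomorphism classes of $z$-divisible groups with leg $\zeta$. It is compatible with base change.
\item The group $\Dr_q(M,F)^V$ is strict if and only if $V=0$.
\item All $z$-divisible groups with leg $\zeta$ over $R$ are strict if and only if $z-\zeta$ is a non-zero-divisor in $R\z$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) We show that both sets are in bijection with the set of isomorphism classes of \emph{reduced triples}. These consist of an effective local shtuka $(\bar M,\bar F)$ with leg $\zeta$ over $\bar R$ and an element of the associated group $\CV$.

In a Dieudonn\'e triple we have $(z-\zeta)^dV=WFV=0$. So $V\in\Fj\z\cdot\Hom(M,\sigma_q^*M)$ by Lemma~\ref{LemIdeal}(c). Thus for a given lift $(M,F)$ of $(\bar M,\bar F)$, the possible maps $V$ are exactly the elements of $\CV$. Isomorphisms act on them through their reductions modulo $\Fj$. By Lemma~\ref{LemLift}, triples correspond bijectively to reduced triples.

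If $G$ has leg $\zeta$, then $G_{\bar R}$ has Verschiebung zero by Proposition~\ref{PropVanish}, and it is strict by Lemma~\ref{LemStrict}. So $G$ is a deformation of some $\bar G=\Dr_q(\bar M)$, and Lemma~\ref{LemInvariant} attaches a reduced triple to it. It suffices to show that, for fixed $\bar G$, the map $G\mapsto V(G)$ is a bijection from isomorphism classes of deformations to $\CV$.

A deformation with $V(G)=0$ is strict by Lemmas~\ref{LemInvariant} and~\ref{LemStrict}. By Theorem~\ref{ThmEquiv}(b) and Lemma~\ref{LemLift}, there is exactly one such deformation up to isomorphism, namely $G^0=\Dr_q(M,F)$ for any lift $(M,F)$. By Lemma~\ref{LemTwist}, the deformation $(G^0)^V$ has invariant $V$. If $V(G)=V$, then $G^{-V}\cong G^0$, and so $G\cong(G^0)^V$. This proves bijectivity. It also shows that the class of $(G^0)^V$ does not depend on the choice of the $m_k$ and $\lambda_k$. The formula for $\oplus$ commutes with base change, hence so does the bijection.

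(b) The invariant of $\Dr_q(M,F)^V$ is $V$. It vanishes if and only if the Verschiebung does, and by Lemma~\ref{LemStrict} and Remark~\ref{RemBalanced} this is equivalent to strictness.

(c) One implication is Theorem~\ref{ThmLeg}. If $(z-\zeta)v=0$ with $0\ne v\in R\z$, then $(R\z,z-\zeta,v)$ is a Dieudonn\'e triple with $V\ne0$.
\end{proof}

\begin{Example}
Let $R=\Fq[\zeta]\oplus\bigl(\Fq[\zeta^{\pm1}]/\Fq[\zeta]\bigr)$, where the second summand is an ideal of square zero. Let $v_j$ be the class of $\zeta^{-j-1}$ in that summand. Then $z-\zeta$ kills $v=\sum_jv_jz^j$. The group attached to $(R\z,z-\zeta,v)$ is the $z$-power torsion of the Carlitz module $\varphi(x)=\zeta x+x^q$, with $z$ acting by $\varphi$ and with the new addition
\[
x\oplus y=x+y+\sum_{j\ge0}v_j\,\Gamma\bigl(\varphi^j(x),\varphi^j(y)\bigr).
\]
It has leg $\zeta$, its subgroup $G[z]$ has order $q$, and its Verschiebung is not zero. By Theorem~\ref{ThmOptimal}, there is no equivalence between groups and triples with leg $\zeta$ over all $R$-algebras which commutes with base change.
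\end{Example}

\section{$z$-divisible groups and formal Lie groups}\label{SectFormal}

For a formal Lie group, Hartl and Singh assume in addition to $z$-divisibility that $G[z]$ is finite locally free, except over Artinian rings \cite[Corollaries~10.12 and~10.13]{HS}. This assumption is redundant over every ring.

\begin{Theorem}\label{ThmFormal}
Let $G$ be a formal Lie group of dimension $d\ge1$ over a ring $R$, with an action of $\CO$ satisfying (a) and (b) of Definition~\ref{DefZDiv}. Then $pR=0$ and $G[z]$ is finite locally free. The functor $M_p$ is an anti-equivalence from these formal Lie groups to the generalized local shtukas of constant dimension $d$ for which some iterate of $F$ vanishes modulo $z$.
\end{Theorem}

\begin{proof}
Since $p$ kills the locally free module $\omega_G$, we have $pR=0$. Let $H_n$ be the kernel of the $n$-th iterate $F^n$ of the Frobenius of $G$. It is finite locally free of order $p^{nd}$. We have $G=\bigcup H_n$, and $F^n\colon H_{n+m}\to\sigma_{p^n}^*H_m$ is an epimorphism; see \cite[Chapter~II, \S\,2.1]{Messing}. From $VF=0$ on $H_{n+1}$ we get $V_{H_n}=0$.

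Put $P_n=M_p(H_n)$, $N_n=P_n^\vee$ and $N=\varinjlim N_n$. By Theorem~\ref{ThmFinite}(a), the $N_n$ are direct summands of the projective module $N$, and $N$ is a quotient of $D(G)$. So $z$ is surjective on $N$ by Lemma~\ref{LemEpi}. Its kernel $K$ is therefore a direct summand of $N$ and commutes with base change. We show that $K$ is finitely generated.

Since $H_1$ is quasi-compact, $H_1\subset zH_{1+a}$ for some $a$. We claim that $H_n\subset zH_{n+a}$ for all $n$. Let $x$ be a section of $H_{n+1}$. Then $F^nx$ lies in $\sigma_{p^n}^*H_1$, so locally $F^nx=zF^ny$ with $y\in H_{n+1+a}$. Thus $x-zy\in H_n$, and the claim follows by induction.

Consequently, in each fiber the cokernel and the kernel of $z$ on $H_{n+a}$ have order at most $p^{ad}$. So each fiber of $G[z]$ is a connected finite group scheme of order at most $p^{ad}$, and hence lies in $H_{ad}$. The kernel of $z$ on $N_n\otimes\kappa(s)$ is dual to $M_p(H_{n,\kappa(s)}[z])$. It follows that $K\otimes\kappa(s)$ is the kernel of $z$ on $N_{ad}\otimes\kappa(s)$. Its dimension is therefore finite and upper semicontinuous in $s$.

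Choose $x_1,\dots,x_r\in K$ which give a basis of $K\otimes\kappa(s)$. They lie in some $N_n$, so near $s$ they form a basis of a direct summand $K'$ of $N$, and $K'\subset K$. By upper semicontinuity, all fibers of the projective module $K/K'$ near $s$ vanish. So $K=K'$ near $s$. Thus $K$ is finite projective and is contained in some $N_b$.

For $n\ge b$ and every $R$-module $Q$ we now have
\[
\Hom_R(P_n/zP_n,Q)=\ker(z\colon N_n\otimes Q\to N_n\otimes Q)=K\otimes Q .
\]
Hence $P_n/zP_n=K^\vee$ is finite projective and independent of $n$. So $H_n[z]=\Dr_p(P_n/zP_n)$ is finite locally free and independent of $n\ge b$, and it equals $G[z]$.

Thus $G$ is a $z$-divisible group of constant dimension $d$. Conversely, consider any $z$-divisible group of constant dimension $d$ and forget its $\Fq$-action. By Theorem~\ref{ThmNoLeg}(b) it comes from an effective local shtuka for $q=p$ with leg $\zeta=0$. By \cite[Theorem~8.3(c)]{HS}, such a group is a formal Lie group if and only if some iterate of $F$ vanishes modulo $z$. Together with Theorem~\ref{ThmNoLeg}(b) this proves the last assertion.
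\end{proof}

\begin{thebibliography}{SGA3}

\bibitem[Abr06]{Abrashkin} V.~Abrashkin: \emph{Galois modules arising from Faltings's strict modules}, Compos. Math. {\bf 142} (2006), 867--888.

\bibitem[And86]{Anderson} G.~Anderson: \emph{$t$-Motives}, Duke Math. J. {\bf 53} (1986), 457--502.

\bibitem[And93]{Anderson93} G.~Anderson: \emph{On Tate modules of formal $t$-modules}, Internat. Math. Res. Notices (1993), no.~2, 41--52.

\bibitem[CH26]{CH} M.~Cheng, S.~Howe: \emph{Hartl's dictionary and a transcendence characterization of equicharacteristic local shtukas with complex multiplication}, arXiv:2610.34822.

\bibitem[Dri87]{Drinfeld} V.~G.~Drinfeld: \emph{Moduli varieties of $F$-sheaves}, Funct. Anal. Appl. {\bf 21} (1987), 107--122.

\bibitem[Fal02]{Faltings} G.~Faltings: \emph{Group schemes with strict $\CO$-action}, Mosc. Math. J. {\bf 2} (2002), 249--279.

\bibitem[Gen96]{Genestier} A.~Genestier: \emph{Espaces sym\'etriques de Drinfeld}, Ast\'erisque {\bf 234} (1996).

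\bibitem[GL11]{GL} A.~Genestier, V.~Lafforgue: \emph{Th\'eorie de Fontaine en \'egales caract\'eristiques}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 44} (2011), 263--360.

\bibitem[HK15]{HK} U.~Hartl, W.~Kim: \emph{Local shtukas, Hodge--Pink structures and Galois representations}, arXiv:1512.05893.

\bibitem[HS19]{HS} U.~Hartl, R.~K.~Singh: \emph{Local shtukas and divisible local Anderson modules}, Canad. J. Math. {\bf 71} (2019), 1163--1207; arXiv:1511.03697.

\bibitem[Ill72]{Illusie} L.~Illusie: \emph{Complexe cotangent et d\'eformations II}, Lecture Notes in Math. {\bf 283}, Springer, 1972.

\bibitem[dJ93]{deJong} A.~J.~de Jong: \emph{Finite locally free group schemes in characteristic $p$ and Dieudonn\'e modules}, Invent. Math. {\bf 114} (1993), 89--137.

\bibitem[MM25]{MM} K.~Madapusi, S.~Mondal: \emph{Perfect $F$-gauges and finite flat group schemes}, arXiv:2509.01573.

\bibitem[Mes72]{Messing} W.~Messing: \emph{The crystals associated to Barsotti--Tate groups}, Lecture Notes in Math. {\bf 264}, Springer, 1972.

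\bibitem[Pog17]{Poguntke} T.~Poguntke: \emph{Group schemes with $\Fq$-action}, Bull. Soc. Math. France {\bf 145} (2017), 345--380; arXiv:1502.02150.

\bibitem[SGA3]{SGA3} M.~Demazure, A.~Grothendieck: \emph{Sch\'emas en groupes I}, Lecture Notes in Math. {\bf 151}, Springer, 1970.

\bibitem[Tag95]{Taguchi} Y.~Taguchi: \emph{A duality for finite $t$-modules}, J. Math. Sci. Univ. Tokyo {\bf 2} (1995), 563--588.

\bibitem[Tat67]{Tate} J.~Tate: \emph{$p$-divisible groups}, Proc. Conf. Local Fields (Driebergen, 1966), Springer, 1967, 158--183.

\bibitem[TO70]{TO} J.~Tate, F.~Oort: \emph{Group schemes of prime order}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) {\bf 3} (1970), 1--21.

\end{thebibliography}
\end{document}
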